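\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\s}{\sigma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\bX}{\bar X}
\newcommand{\bY}{\bar Y}
\newcommand{\Proof}{\noindent{\sl Proof.}\quad}
\newcommand{\cvd}{\hfill$\square$\medskip}

\begin{document}

\title{Sampling from the low temperature Ising measure in linear time by means of an irreversible PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the planar Ising model with plus boundary conditions at a fixed temperature below the critical one. We study a three-neighbour irreversible Probabilistic Cellular Automaton in an equilateral triangle of side $L$. In equilibrium, two consecutive configurations have exactly the Ising distribution of the hexagonal lattice. We prove that the mixing time is of order $L$ at every subcritical temperature. Every reversible single spin-flip dynamics for the same measure needs time $L^{2-o(1)}$, as predicted by the Lifshitz law, and the order $L$ is optimal among finite range automata with spin-flip symmetry. The main ingredient is an inequality between two commuting transfer matrices, which gives exponential decay of time correlations up to the critical point.
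\end{abstract}

\tableofcontents

\section{Introduction}

A Probabilistic Cellular Automaton (PCA) is a Markov chain on $\{-1,1\}^V$ in which all spins are redrawn at once, independently given the present configuration. If a PCA with a local rule is to serve as a sampler for a Gibbs measure, two questions have to be answered.
\begin{itemize}
\item Can the Gibbs measure be made stationary?
\item Does the PCA reach equilibrium faster than the usual Gibbs sampler, when both are allowed the same number of spin updates?
\end{itemize}
Dai Pra, B.~Scoppola and E.~Scoppola \cite{DSS1} gave an approximate answer to the first question under the Dobrushin condition, using a reversible PCA that flips $o(\sqrt{|V|})$ spins per step. They left open the low temperature regime, later treated in \cite{PSS1}, and the second question. In \cite{DSS2} they showed that irreversibility can help: an asymmetric PCA on the torus of side $L$ approximates the Ising measure and mixes in polynomial time. There, however, the inverse temperature grows like $\log L$, so the measure is concentrated on the two constant configurations.

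At fixed low temperature the standard test case is the planar Ising model with plus boundary conditions. Under Glauber dynamics a droplet of the minus phase is driven only by its curvature, and the Lifshitz law \cite{Li} predicts that it survives for order $L^2$ sweeps. For lower bounds see \cite{BM}. After \cite{MT,LMST}, a polynomial upper bound $L^{C}$ was obtained very recently by Ganguly and Gheissari \cite{GG}. Parallel implementations of Glauber dynamics \cite{LY} reproduce the same trajectories, so they do not reduce the number of sweeps.

Irreversible rules can move flat interfaces. Toom's north-east-center rule erodes droplets in linear time and is stable under small noise \cite{To}. For special choices of the noise, and in the absence of boundaries, rules of this kind preserve an Ising measure \cite{Do,Ku,LMS}. Ballistic shrinking of droplets in related models is studied in the physics literature \cite{GL,PH}. Two obstacles stand between these facts and a sampler. A boundary may change the stationary measure of an irreversible dynamics drastically, as shown in \cite{PSS2} in one dimension. Moreover, Toom's argument needs very small noise.

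In this paper we remove both obstacles. We use the rule of Domany \cite{Do}, which is also the PCA of \cite{DSS2} with its three couplings equal. We run it in a triangle whose sides are mirror lines of the rule, and find that the stationary measure remains exactly an Ising measure. Our main result, Theorem \ref{main}, is that the mixing time is of order $L$ in the whole phase coexistence region. Theorem \ref{lower} shows that reversible spin-flip dynamics for the same measure are slower by a factor $L^{1-o(1)}$. To our knowledge, this is the first proof that giving up detailed balance lowers the exponent of the mixing time of a local dynamics for a lattice Ising model at a fixed subcritical temperature. Earlier rigorous gains of this kind concern one-dimensional or mean field problems \cite{DHN,BR}.

\subsection{Definitions}

Given an integer $L$, consider the triangular lattice and the triangle
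\[
\T=\{x\in\Z^3:\ x_1+x_2+x_3=L\},\qquad V=V_L=\{x\in\T:\ x_1,x_2,x_3\ge1\},
\]
with distance $|x-y|=\max_i|x_i-y_i|$. Set
\[
e_1=(1,-1,0),\qquad e_2=(0,1,-1),\qquad e_3=(-1,0,1).
\]
The {\em parents} of $x$ are the three sites $x+e_i$, and its {\em children} are the sites $x-e_i$. Two sites are {\em neighbours}, $x\sim y$, if $y-x=e_i-e_j$ for some $i\ne j$. Two neighbours have exactly one common parent and one common child. The {\em colour} of $x$ is $x_2-x_3$ modulo $3$. Each colour class, with the relation $\sim$, is again a triangular lattice. Paths always refer to $\sim$.

Fix $K>0$. For $\Lambda\subset\T$, a configuration $\s\in\{-1,1\}^\Lambda$ is always extended by $+1$ outside $\Lambda$. The {\em PCA dynamics} in $\Lambda$ is
\begin{equation}\label{pca}
P_\Lambda(\s,\s')=\prod_{x\in\Lambda}\frac{e^{h_x(\s)\s'_x}}{2\cosh h_x(\s)},\qquad h_x(\s)=K\sum_{i=1}^3\s_{x+e_i}.
\end{equation}
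We write $P=P_V$. As in \cite{DSS1}, $P(\s,\cdot)$ is a conditional law of a measure on pairs,
\begin{equation}\label{mu2}
\mu_2(\s,\s')\propto e^{-H(\s,\s')},\qquad H(\s,\s')=-K\sum_{x,i:\ \{x,x+e_i\}\cap V\ne\emptyset}\s'_x\,\s_{x+e_i}.
\end{equation}
The spins of $\s$ of colour $j$ interact only with those of $\s'$ of colour $j+1$. Thus $\mu_2$ consists of three independent copies of the nearest neighbour Ising model on the hexagonal lattice, at inverse temperature $K$, with the usual plus boundary conditions. The critical point of this model is given by $\cosh 2K_c=2$, that is, $\tanh^2K_c=1/3$.

Define $J$ by $e^{4J}=2\cosh2K-1$. Then $K>2J>0$, and the {\em star-triangle relation} holds:
\begin{equation}\label{star}
2\cosh K(a+b+c)=\kappa_0\,e^{J(ab+bc+ca)},\qquad a,b,c=\pm1,
\end{equation}
with a constant $\kappa_0$. Let $n_x$ be the number of parents of $x$ outside $\Lambda$, and let $\pi_\Lambda$ be the Gibbs measure with Hamiltonian
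\begin{equation}\label{ham}
H_\Lambda(\s)=-J\sum_{x\sim y:\ \{x,y\}\cap\Lambda\ne\emptyset}\s_x\s_y-(K-2J)\sum_{x\in\Lambda}n_x\s_x ,
\end{equation}
each bond being counted once. On each colour this is the Ising model on the triangular lattice with plus boundary conditions, slightly reinforced on the first layer. The condition $K>K_c$ reads $e^{4J}>3$, which is its low temperature phase. We write $\pi=\pi_V$, and $\pi^-$ for the image of $\pi$ under $\s\mapsto-\s$. Finally,
\[
d(t)=\max_\s\|P^t(\s,\cdot)-\pi\|_{TV},\qquad T_{mix}=\min\{t:\ d(t)\le1/4\},
\]
and the same definitions are used for other dynamics. The constants $c,C>0$ depend only on $K$ and may change from line to line.

\subsection{Results}\label{results}

We first check that $\pi$ is stationary. For $x\in V$, the number of parents outside $V$ and the number of children outside $V$ are both equal to $\#\{i:x_i=1\}$. A site outside $V$ has at most one parent and at most one child in $V$.

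Sum $e^{-H(\s,\s')}$ over $\s'$. By (\ref{star}), each $x\in V$ produces the three bonds of strength $J$ between its parents. A site $x\notin V$ with a parent $y\in V$ produces the factor $e^{K\s_y}$, whereas the bonds between its parents would give a constant times $e^{2J\s_y}$. The difference is the last term of (\ref{ham}). Exchanging parents and children, we obtain
\begin{equation}\label{weak}
\sum_{\s'}e^{-H(\s,\s')}=\sum_{\s'}e^{-H(\s',\s)}=\mathrm{const}\cdot e^{-H_V(\s)} .
\end{equation}
This is the weak balance condition of \cite{LS,DSS2}. It says that both marginals of $\mu_2$ equal $\pi$. Hence $\pi P=\pi$, and in equilibrium two consecutive configurations have law $\mu_2$.

\begin{theorem}\label{main}
Let $K>K_c$. There are constants $c,C>0$ such that
\[
\lim_{L\to\infty}d(\lfloor cL\rfloor)=1,\qquad \lim_{L\to\infty}d(\lceil CL\rceil)=0 .
\]
In particular $T_{mix}$ is of order $L$. Moreover, for $L$ large, the PCA started with all spins $+1$ satisfies $\|P^t(+,\cdot)-\pi\|_{TV}\le L^{-2}$ for $t\ge C(\log L)^2$.
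\end{theorem}

One step later, the last two configurations are equally close to $\mu_2$. The proof bounds the coalescence time of a monotone coupling, so coupling from the past \cite{PW} gives perfect samples of $\pi$ and $\mu_2$ in an expected number $O(L)$ of parallel steps.

The theorem is deduced from an estimate in the strip
\[
S=\{x\in\T:\ 0<x_1<N\},\qquad N=2m+1\ge3 .
\]
The strip is one-dimensional, so its Gibbs measure $\pi_S$ is unique. Put $\theta=\tanh K$ and
\begin{equation}\label{lambda}
\lambda=\frac{(1-\theta^2)(1+3\theta^2)^3}{16\,\theta^2}=1-\frac{(3\theta^2-1)^3(1+\theta^2)}{16\,\theta^2}.
\end{equation}
Note that $\lambda<1$ exactly when $K>K_c$.

\begin{proposition}\label{strip}
Let $K>K_c$. The measure $\pi_S$ is stationary for $P_S$, and for all $N$, all $x,y\in S$ and all $t\ge0$,
\[
\Cov_{\pi_S}\big(\s_y,\,P_S^t\s_x\big)\le e^{C(N+|x-y|)}\,\lambda^{t/3}.
\]
\end{proposition}

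The point is that $\lambda$ does not depend on $N$. The prefactor is of surface order, like the cost of a macroscopic droplet, and both are overcome in linear time. The last result says what other local dynamics can achieve.

\begin{theorem}\label{lower}
Let $K>K_c$.
\begin{itemize}
\item[(a)] Fix $b\ge1$. Consider any PCA on $\{-1,1\}^V$ with stationary measure $\pi$, whose rule at $x$ depends only on the spins within distance $b$ of $x$. Assume that the rule commutes with the global spin flip whenever $x$ is at distance more than $b$ from $\T\setminus V$. Then its $d(t)$ tends to $1$ as $L\to\infty$, uniformly in $t\le cL/b$.
\item[(b)] Consider any continuous time dynamics, reversible for $\pi$ or for $\mu_2$, which flips one spin at a time, each at rate at most $1$. Then, for $L$ large,
\[
T_{mix}\ge \frac{c\,L^2}{(\log L)^6}.
\]
\end{itemize}
\end{theorem}

Part (b) is an analogue of the bounds of Bodineau and Martinelli \cite{BM} for the square lattice. We prove it so that the comparison is made for one and the same measure.

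\subsection{Discussion and open problems}

\begin{itemize}
\item[1-] {\bf The gain}

One step of the PCA and one unit of time of Glauber dynamics both cost order $L^2$ updates. The total work is thus $L^3$ against at least $L^{4-o(1)}$, so the gain persists on a single processor. A single copy of the Ising model can be simulated by updating the colours one at a time, in the order $0,1,2,0,1,2,\dots$ The order $0,1,0,1,\dots$ would instead give the usual alternating Gibbs sampler on the hexagonal lattice. Our comparison concerns local dynamics only; for cluster algorithms see \cite{GJ}.

\item[2-] {\bf Other geometries}

Identity (\ref{weak}) uses the shape of $V$ and the star-triangle relation. We do not know whether a local dynamics can preserve the Ising measure in a square box of $\Z^2$ with plus boundary conditions and mix in linear time.

\item[3-] {\bf Cutoff and the critical point}

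Theorem \ref{main} locates the approach to equilibrium between $cL$ and $CL$. We expect that there is cutoff, but we do not prove it. Our method gives no bound at $K=K_c$, where $1-\lambda$ has a zero of order three.
\end{itemize}

\section{Proofs}

From now on $K>K_c$. We use the FKG inequality freely, and ``increasing'' means nondecreasing.

\subsection{Proof of Theorem \ref{main}}

The lower bound is a special case of Theorem \ref{lower}(a). For the upper bound we need the following equilibrium facts, proved in Section \ref{static}. A {\em domain} is a translate of some $V_\ell$, or a strip $S$.

\begin{lemma}\label{eq}
Let $\Lambda,\Lambda'$ be domains, $x\in\Lambda$ and $r\ge0$.
\begin{itemize}
\item[(i)] The $\pi_\Lambda$-probability that $x$ lies on a path of minus spins of diameter at least $r$ is at most $Ce^{-cr}$.
\item[(ii)] If $\Lambda$ and $\Lambda'$ coincide within distance $r$ of $x$, then $|\pi_\Lambda(\s_x)-\pi_{\Lambda'}(\s_x)|\le Ce^{-cr}$.
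\end{itemize}
\end{lemma}

We realize all the dynamics with the same independent uniform variables, one for each site and time. The new spin at $x$ is $+1$ if its variable is at most $e^{h_x}/(2\cosh h_x)$. This coupling preserves the order between configurations. Moreover, shrinking the domain can only raise the process, since outside spins are $+1$.

Let $\s^-(t)\le\s^\pi(t)\le\s^+(t)$ be the processes in $V$ started from all minus, from $\pi$, and from all plus. Then $d(t)\le\PP(\s^+(t)\ne\s^-(t))$. Let $T_L$ be the first $t\ge1$ at which this probability is at most $1/2$. It is finite because all transition probabilities are positive, and by the Markov property
\begin{equation}\label{subm}
\PP\big(\s^+(kT_L)\ne\s^-(kT_L)\big)\le2^{-k}.
\end{equation}
We derive a recursion for $T_L$. Let $L$ be large and set
\[
r=\lceil A\log L\rceil,\qquad T^*=\max_{\ell\le3r+3}T_\ell,\qquad t_0=\lceil5\log_2L\rceil\,T^*,
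\]
where $A=A(K)$ is a large constant.

\medskip\noindent{\em Step 1: the process started from plus.} We use a reduction to logarithmic scale, as in \cite{MT,GS}. For $x\in V$ let
\[
\Lambda_x=\{y\in\T:\ y_i>\max(0,x_i-r-1),\ i=1,2,3\}\subset V .
\]
This is a translate of $V_\ell$ with $\ell\le3r+3$, and it coincides with $V$ within distance $r$ of $x$. The process started from plus in $\Lambda_x$ dominates $\s^+$. By (\ref{subm}) and Lemma \ref{eq}(ii),
\[
\EE\,\s^+_x(t_0)\le\pi_{\Lambda_x}(\s_x)+2L^{-5}\le\pi(\s_x)+2L^{-5}+Ce^{-cr}.
\]
Summing over $x$, for $A$ large we get
\begin{equation}\label{top}
\PP\big(\s^+(t_0)\ne\s^\pi(t_0)\big)\le L^{-2}.
\end{equation}

\medskip\noindent{\em Step 2: the process started from minus.} If the spins outside $V$ are replaced by $-1$, the process $\s^-$ is lowered, and it becomes distributed as $-\s^+$. By (\ref{top}), the law of $\s^-(t_0)$ therefore dominates a measure within distance $L^{-2}$ of $\pi^-$. Hence
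\begin{equation}\label{bot}
\EE\,\s^-_x(t_0+t)\ge\pi^-(P^t\s_x)-2L^{-2}.
\end{equation}
Fix $x\in V$. Cyclic permutations of the coordinates preserve the model, so we may assume that $x_1$ is the smallest coordinate. Let $k(x)=\min(x_2,x_3)$ be the middle one. Take the strip $S\supset V$ whose width $N$ is the odd element of $\{L,L+1\}$.

Let $F$ be the density of $\pi^-$ with respect to the marginal of $\pi_S$ on $V$. This marginal is a mixture of Gibbs measures in $V$ whose Hamiltonians differ from that of $\pi^-$ by $O(L)$. So $0\le F\le e^{CL}$. Since the process in $V$ dominates the one in $S$,
\[
\pi^-(P^t\s_x)\ge\pi_S(F\,P_S^t\s_x)=\pi_S(\s_x)+\Cov_{\pi_S}(F,P_S^t\s_x).
\]
The functions $F+\|F\|_\infty\sum_{y\in V}\s_y$ and $P_S^t\s_x$ are increasing. As in \cite{Ne}, the FKG inequality gives, together with Proposition \ref{strip},
\[
\Cov_{\pi_S}(F,P_S^t\s_x)\ge-\|F\|_\infty\sum_{y\in V}\Cov_{\pi_S}(\s_y,P_S^t\s_x)\ge-e^{CL}\lambda^{t/3}.
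\]
The right side is at least $-L^{-2}$ at a time $t=t_1\le CL$ that does not depend on $x$. The domains $V$ and $S$ coincide within distance $k(x)-1$ of $x$. So (\ref{bot}) and Lemma \ref{eq}(ii) yield
\[
\pi(\s_x)-\EE\,\s^-_x(t_0+t_1)\le Ce^{-ck(x)}+3L^{-2}.
\]
At most $6k$ sites have middle coordinate $k$. Summing over $x$,
\begin{equation}\label{few}
\EE\,\#\{x:\ \s^-_x(t_0+t_1)\ne\s_x^\pi(t_0+t_1)\}\le C .
\end{equation}

\medskip\noindent{\em Step 3: the remaining discrepancies.} Let $\nu$ be the law of $\s^-(t_0+t_1+1)$, and let $\mathrm{Ent}(\cdot|\cdot)$ denote relative entropy. By the product form (\ref{pca}), $\mathrm{Ent}(P(\s,\cdot)|P(\tau,\cdot))$ is at most $C$ times the number of sites where $\s$ and $\tau$ differ. Joint convexity and (\ref{few}) give $\mathrm{Ent}(\nu|\pi)\le C$.

Let $u(\s)$ be the probability that the processes started from $\s$ and from plus differ at time $t_0$. By (\ref{top}), $\pi(u)\le L^{-2}$, so $\pi(u>1/L)\le1/L$. The entropy inequality
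\[
\nu(B)\le\frac{\log2+\mathrm{Ent}(\nu|\pi)}{\log(1/\pi(B))},
\]
applied to $B=\{u>1/L\}$, gives $\nu(u)\le C/\log L$. By the Markov property and monotonicity,
\begin{equation}\label{coal}
\PP\big(\s^+(2t_0+t_1+1)\ne\s^-(2t_0+t_1+1)\big)\le\nu(u)\le\frac{C}{\log L}.
\end{equation}

\medskip\noindent{\em Step 4: the recursion.} By (\ref{coal}) there are $C_0$ and $L_0$ such that, for $L\ge L_0$,
\[
T_L\le C_0L+C_0\log L\,\max_{\ell\le3r+3}T_\ell .
\]
Enlarge $L_0$ so that $3r+3<L$ and $C_0(3r+3)\log L\le L/2$ for $L\ge L_0$. Let $C_1$ be the maximum of $2C_0$ and of the $T_\ell$ with $\ell<L_0$. Induction gives $T_L\le C_1L$ for all $L$. Consequently $t_0\le C(\log L)^2$, and the theorem follows from (\ref{coal}) and (\ref{top}). \cvd

\subsection{The estimate of Duminil-Copin, Raoufi and Tassion}\label{static}

We refer to \cite{Gr} for the random-cluster model and its coupling with the Ising model. The following is the case $q=2$ of \cite[Theorems 1.2--1.4]{DRT}.

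\begin{theorem}\label{drt}
The critical points of the random-cluster model on the triangular and on the hexagonal lattice are dual to each other. On the triangular lattice, with $p=1-e^{-2J}$, the critical point is $e^{4J}=3$. For a subcritical parameter on the hexagonal lattice, the probability under the wired measure in the ball of radius $n$ that the centre is connected to the boundary is at most $e^{-cn}$.
\end{theorem}

We use it in the following form, obtained by duality and comparison of boundary conditions. In the random-cluster model on the triangular lattice with $e^{4J}>3$, for any boundary condition on a ball of radius $n$,
\begin{equation}\label{dual}
\PP(\text{a dual path of closed edges joins the centre to distance }n/2)\le Ce^{-cn}.
\end{equation}

\noindent{\em Proof of Lemma \ref{eq}.} (i) Since $K>2J$, it suffices to prove the bound for the Ising model with coupling $J$ in a finite set, with plus boundary conditions, uniformly in the set. For a strip one then passes to the limit. The minus cluster of $x$ is surrounded by a dual circuit of edges with disagreeing endpoints. These edges are closed in the random-cluster coupling. We declare all edges outside the set open, which preserves (\ref{dual}) by monotonicity. A circuit of diameter $\ell$ around $x$ stays within distance $O(\ell)$ of $x$. So the probability is at most $\sum_{\ell\ge r}C\ell^2e^{-c\ell}$.

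(ii) We may assume $r$ large. Let $\Delta$ be the set of sites of $\Lambda$ within distance $r-3$ of $x$. The conditional laws in $\Delta$ given the outside spins are the same for $\pi_\Lambda$ and $\pi_{\Lambda'}$. Let $M_\Delta$ be the mean of $\s_x$ when all spins outside $\Delta$ are plus. By monotonicity $\pi_\Lambda(\s_x)\le M_\Delta$.

Conversely, reveal the spins outside $\Delta$, and then, repeatedly, the neighbours of every revealed minus spin. By (i), the site $x$ is revealed with probability at most $Ce^{-cr}$. The unrevealed sites form a subset of $\Delta$ with plus boundary conditions. If $x$ is among them, the conditional mean of $\s_x$ is at least $M_\Delta$. Thus $|\pi_\Lambda(\s_x)-M_\Delta|\le Ce^{-cr}$, and the same holds for $\Lambda'$. \cvd

\subsection{Proof of Proposition \ref{strip}}

We begin by writing the dynamics in terms of commuting transfer matrices, in the spirit of \cite{Ba}. Give $x\in S$ the coordinates $a=x_1$ and $n=x_2-x_3$. The sites with a given $n$ form {\em row} $n$, which has colour $n$ modulo $3$. The parents of $(a,n)$ are $(a\pm1,n-1)$ and $(a,n+2)$. Its neighbours are $(a\pm2,n)$ and $(a\pm1,n\pm3)$.

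A row has $m$ sites. It is of {\em type} $0$ if they are at $a=2,4,\dots,2m$, and of type $1$ if they are at $a=1,3,\dots,2m-1$. Consecutive rows have different types. We write the spins of a row as $\xi=(\xi_1,\dots,\xi_m)$ and set $\xi_0=\xi_{m+1}=1$.

We define three symmetric matrices, indexed by the row configurations of both types. The matrix $U_K$ exchanges the types, $W$ preserves them, and $D$ is diagonal:
\begin{align*}
U_K(\xi,\eta)&=\exp K\Big(\xi_0\eta_1+\sum_{j=1}^m\xi_j(\eta_j+\eta_{j+1})\Big)\qquad(\xi\text{ of type }0,\ \eta\text{ of type }1),\\
W(\xi,\xi')&=\exp K\sum_{j=1}^m\xi_j\xi'_j,\qquad\qquad D(\xi)=\exp\sum_{j=1}^{m+1}J_j\,\xi_{j-1}\xi_j .
\end{align*}
Here $J_j=J$, except that $J_1=K-J$ for type $1$ and $J_{m+1}=K-J$ for type $0$. In all cases $J_j\ge J$.

Applying (\ref{star}) to each of the $m$ spins of the intermediate row gives $U_KW=\kappa_0^mDU_J$. By transposition, $WU_K=\kappa_0^mU_JD$. Therefore the matrices
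\[
X=D^{-1}U_K,\qquad Y=WD
\]
satisfy
\begin{equation}\label{comm}
XY=YX=\kappa_0^m\,U_JD .
\end{equation}
By (\ref{ham}), $U_JD$ is the transfer matrix of $\pi_S$ from row $n$ to row $n+3$.

By (\ref{comm}) and the Perron--Frobenius theorem there is a positive function $v$ with $Xv=x_0v$ and $Yv=y_0v$. Set
\[
\bX(\xi,\eta)=\frac{X(\xi,\eta)v(\eta)}{x_0v(\xi)},\qquad \bY(\xi,\eta)=\frac{Y(\xi,\eta)v(\eta)}{y_0v(\xi)} .
\]
These are commuting Markov kernels. Since $DX$ and $DY$ are symmetric, both are reversible for $\omega\propto Dv^2$, which we normalize to have mass one on each type. Under $\pi_S$ the three colours are independent. The rows $\xi^n,\xi^{n+3},\dots$ of one colour form a stationary reversible Markov chain with kernel $\bX\bY$ and marginal $\omega$.

On each type, $v$ is proportional to $\lim_k y_0^{-k}Y^k1$. Hence $\bX(\xi,\cdot)$ and $\bY(\xi,\cdot)$ are limits of marginals of ferromagnetic Ising models with boundary condition $\xi$. In particular $\bX$ and $\bY$ map increasing functions to increasing functions.

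\begin{lemma}\label{evol}
Suppose that at time $0$ the rows $n_0,n_0+3,n_0+6,\dots$ form a Markov chain with kernel $\bX\bY$ and initial law $p$. Then, after $t$ steps of $P_S$, row $n_0+t+3k$ has law $p\bX^t(\bX\bY)^k$, for every $k\ge0$. Moreover $\pi_SP_S=\pi_S$.
\end{lemma}

\Proof The new row $n+1$ depends only on the old rows $\xi^n$ and $\xi^{n+3}$. It equals $\zeta$ with probability
\[
\frac{U_K(\xi^n,\zeta)W(\zeta,\xi^{n+3})}{(U_KW)(\xi^n,\xi^{n+3})}=\frac{\bX(\xi^n,\zeta)\bY(\zeta,\xi^{n+3})}{(\bX\bY)(\xi^n,\xi^{n+3})}.
\]
So the sequence of rows ``old $n_0$, new $n_0+1$, old $n_0+3$, new $n_0+4,\dots$'' is a Markov chain whose kernels alternate between $\bX$ and $\bY$. The new rows alone form a chain with initial law $p\bX$ and kernel $\bY\bX=\bX\bY$. Iteration gives the first claim, and $p=\omega$ gives the second. \cvd

The next lemma is the core of the argument. We prove it in Section \ref{fermion}.

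\begin{lemma}\label{spec}
Let $f\ne0$ be a function on rows of type $0$ with $\omega(f)=0$, $\bX^2f=\alpha^2f$ and $\bY f=\beta f$. Then $\alpha^2\le\lambda\beta$.
\end{lemma}

We shall apply it to a strictly increasing eigenfunction.

\begin{lemma}\label{mono}
There are $\alpha,\beta\in(0,1]$ with $\alpha\beta\ge c$, and a function $f$ on rows, such that $\bX f=\alpha f$, $\bY f=\beta f$, and on each type
\begin{itemize}
\item[-] $\omega(f)=0$ and $|f|\le1$;
\item[-] $f(\xi)-e^{-CN}\xi_j$ is increasing, for every $j\in\{1,\dots,m\}$.
\end{itemize}
\end{lemma}

\Proof On type $0$, the operators $\bX^2$ and $\bY$ are self-adjoint and nonnegative in $L^2(\omega)$; for $\bY$ this holds because $W$ is positive definite. Let $Q=\bX^2\bY^2$ and $f_0=\xi_1-\omega(\xi_1)$. The number $\omega(f_0\,Qf_0)$ is the $\pi_S$-covariance of two spins that have a common neighbour. By FKG it is at least the mean of their covariance given all spins except these three, and so it is at least $c$.

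Hence the largest eigenvalue $q$ of $Q$ occurring in the expansion of $f_0$ satisfies $q\ge c$. The function $f_1=\lim_kq^{-k}Q^kf_0$ is nonzero, increasing and centred. Let $\beta$ be the largest eigenvalue of $\bY$ occurring in $f_1$, and put $f=\lim_k\beta^{-k}\bY^kf_1$. Then $f$ is nonzero, increasing and centred, with $\bY f=\beta f$ and $\bX^2f=\alpha^2f$, where $\alpha\beta=\sqrt q$. Extend $f$ to type $1$ as $\alpha^{-1}\bX f$, and normalize so that $\max|f|=1$. On one type $f(+)-f(-)\ge1$. Since $\bX f=\alpha f$, on both types $f(+)-f(-)\ge\alpha\ge c$.

Now let $\xi\le\xi'$ differ only at $j$. Couple samples of $\bY(\xi,\cdot)$ and $\bY(\xi',\cdot)$ monotonically, drawing the spins in the order $j,j+1,\dots,m,j-1,\dots,1$. Suppose that so far the upper sample is all plus and the lower one all minus. Then the next spin is coupled, with strength at least $J$, to a spin at which the two conditionings disagree; for the first spin this is $\xi_j$. All other influences are ordered by FKG, and all conditional probabilities lie in $[c,1-c]$. So the two probabilities of drawing $+1$ differ by at least $c$. With probability at least $c^m$ the two samples end up all plus and all minus. Therefore
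\[
f(\xi')-f(\xi)\ge\bY f(\xi')-\bY f(\xi)\ge c^m\big(f(+)-f(-)\big),
\]
which gives the last assertion. \cvd

\noindent{\em Proof of Proposition \ref{strip}.} Let $y$ be in row $n$, let $x$ be in row $n'$, and put $g=P_S^t\s_x$. This is an increasing function of finitely many rows of colour $n'-t$, all of index at least $n'-t$. If $n\not\equiv n'-t$ modulo $3$, the covariance vanishes. Otherwise choose $n_0$ so negative that
\[
n=n_0+3l,\qquad n'=n_0+t+3k,\qquad k,l\ge0 .
\]
Apply Lemma \ref{evol} with $p=(1+f)\omega$. By reversibility $p\bX^t(\bX\bY)^k=(1+\alpha^{t+k}\beta^kf)\omega$, and so
\begin{equation}\label{far}
\Cov_{\pi_S}\big(f(\xi^{n_0}),g\big)\le\alpha^{t+k}\beta^k .
\end{equation}
Next condition on the rows $n,n+3,\dots$ The conditional measure satisfies FKG, so the conditional covariance of $f(\xi^{n_0})$ and $g$ is nonnegative. The conditional mean of $f(\xi^{n_0})$ is $(\alpha\beta)^lf(\xi^n)$. Hence
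\begin{equation}\label{near}
\Cov_{\pi_S}\big(f(\xi^{n_0}),g\big)\ge(\alpha\beta)^l\,\Cov_{\pi_S}\big(f(\xi^{n}),g\big)\ge(\alpha\beta)^l\,e^{-CN}\Cov_{\pi_S}(\s_y,g),
\end{equation}
where the last step uses Lemma \ref{mono} and FKG. Since $k-l=(n'-n-t)/3$, (\ref{far}) and (\ref{near}) give
\[
\Cov_{\pi_S}(\s_y,g)\le e^{CN}\,(\alpha\beta)^{(n'-n)/3}\Big(\frac{\alpha^2}{\beta}\Big)^{t/3}.
\]
We conclude by Lemma \ref{spec}, using $c\le\alpha\beta\le1$ and $|n'-n|\le2|x-y|$. \cvd

\subsection{Proof of Lemma \ref{spec}}\label{fermion}

We use Kaufman's anticommuting operators \cite{Ka}. It will not be necessary to find the eigenvalues. Two identities at the boundary determine how those of $X$ depend on those of $Y$.

Let the boundary spin $s=\xi_{m+1}$ take both values $\pm1$, and keep $\xi_0=1$. We extend $U_K$, $W$ and $D$ by the same formulas, as matrices that do not change $s$. Identity (\ref{comm}) remains true. We extend $v$ by zero to $s=-1$. We shall use
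\begin{equation}\label{par}
e^{4J}=\frac{1+3\theta^2}{1-\theta^2},\qquad \rho:=\frac{\sinh2J}{\sinh2K}=\theta e^{-2J},\qquad z_*:=\frac{e^{-2J}}{\theta}.
\end{equation}
The assumption $3\theta^2>1$ is equivalent to $z_*<1$.

\medskip\noindent{\em Step 1: conjugation by $Y$.} Fix a type. Let $Z_j$ be multiplication by $\xi_j$, and let $\Phi_j$ be the operator that flips $\xi_j,\dots,\xi_{m+1}$. Define
\[
\gamma_{2j-1}=Z_{j-1}\Phi_j,\qquad\gamma_{2j}=Z_j\Phi_j,\qquad j=1,\dots,m+1 .
\]
These operators anticommute, have square $\pm1$, and generate all matrices. Each of them reverses $s$. Let $\cC$ be their linear span, with the $\gamma_k$ as orthonormal basis. The anticommutator of two elements of $\cC$ is a scalar.

The operator $Z_{j-1}Z_j$ anticommutes with $\gamma_{2j-1}$ and $\gamma_{2j}$, exchanges them by left multiplication, and commutes with the other $\gamma_k$. So $R_D(\gamma)=D\gamma D^{-1}$ acts on this pair by the matrix with diagonal entries $\cosh2J_j$ and off-diagonal entries $\sinh2J_j$.

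Similarly, $W$ is proportional to $\exp(K^*\sum_{j=1}^m\Phi_j\Phi_{j+1})$, where $e^{-2K^*}=\theta$. So $R_W(\gamma)=W\gamma W^{-1}$ fixes $\gamma_1$ and $\gamma_{2m+2}$. It acts on each pair $\gamma_{2j},\gamma_{2j+1}$ by the matrix with diagonal entries $\cosh2K^*$ and off-diagonal entries $-\sinh2K^*$.

Thus conjugation by $Y$ acts on $\cC$ as $R=R_WR_D$, which is similar to the positive definite matrix $R_D^{1/2}R_WR_D^{1/2}$. This matrix lies between $\theta R_D$ and $\theta^{-1}R_D$, and the eigenvalues of $R_D$ are $e^{\pm2J_j}$ with $J_j\ge J$. By the min-max principle, every eigenvalue $z$ of $R$ satisfies
\begin{equation}\label{gap}
0<z\le z_*\qquad\text{or}\qquad z\ge1/z_* .
\end{equation}

Let $\psi=\gamma_1=\Phi_1$. By induction, the last nonzero coordinate of $R^k\psi$ is the one along $\gamma_{2k+1}$, for $0\le k\le m$. That of $R^{-k}\psi$ is the one along $\gamma_{2k}$, for $1\le k\le m+1$. So $\psi$ is cyclic for $R$. Write
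\[
\psi=\sum_z\psi_z,\qquad Y\psi_z=z\,\psi_zY ,
\]
with $\psi_z=0$ if $z$ is not an eigenvalue. By cyclicity, the $\psi_z$ span $\cC$.

\medskip\noindent{\em Step 2: the action of $X$.} Write $X_{01}$ for the block of $X$ whose first index has type $0$ and whose second has type $1$, and similarly for the other blocks. The operator $\psi$ flips every spin except $\xi_0$. So it commutes with $W$, and in $D$ and $U=U_K$ it affects only the bond containing $\xi_0$:
\[
R^{-1}\psi=D^{-1}\psi D=e^{-2J_1Z_1}\psi,\qquad\psi\,U_{01}=U_{01}\,e^{-2KZ_1}\psi,\qquad U_{10}\,\psi=e^{2KZ_1}\psi\,U_{10}.
\]
Substitute $U=DX$, and recall that $J_1=K-J$ on type $1$. We obtain
\begin{equation}\label{bdry}
(R^{-1}\psi)X_{01}=X_{01}\,e^{-2KZ_1}\psi,\qquad X_{10}\,\psi=e^{2JZ_1}\psi\,X_{10}.
\end{equation}
Since $Z_1^2=1$, for every real $w$
\[
\sinh(2J_1)\,e^{2wZ_1}=\sinh(2w+2J_1)-\sinh(2w)\,e^{-2J_1Z_1}.
\]
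Take $w=-K$ and $w=J$, and put $\kappa=\sinh2K/\sinh2(K-J)$. On type $1$ this gives
\[
e^{-2KZ_1}\psi=\kappa\,(R^{-1}\psi-\rho\psi),\qquad e^{2JZ_1}\psi=\kappa\,(\psi-\rho R^{-1}\psi).
\]
Insert these in (\ref{bdry}). As $X$ commutes with $Y$, conjugation by $Y$ multiplies both $\psi_zX$ and $X\psi_z$ by $z$. We can therefore separate the values of $z$:
\[
\psi_zX_{01}=\kappa(1-\rho z)X_{01}\psi_z,\qquad X_{10}\psi_z=\kappa(1-\rho/z)\,\psi_zX_{10}.
\]
Combining the two, on type $0$ and for $z\le z_*$,
\begin{equation}\label{disp}
X^2\psi_z=z\,\varphi(z)\,\psi_zX^2,\qquad\varphi(z)=\frac{z-\rho}{z^2(1-\rho z)}.
\end{equation}

\medskip\noindent{\em Step 3: the joint spectrum.} We work on type $0$. The eigenvalues of $Y$ are positive. The trace of $Y^k$ at fixed $s$ is the partition function of a ferromagnet with boundary spins $1$ and $s$. Its high temperature expansion shows that it is largest for $s=1$. So $y_0$ is the largest eigenvalue of $Y$ on the extended space, and consequently $\psi_zv=0$ for $z>1$.

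The $\psi_z$ generate all matrices, so their products applied to $v$ span the extended space. A factor with $z>1$ can be moved to the right, at the price of shorter products. By (\ref{gap}), the space is therefore spanned by the nonzero vectors
\[
\psi_{z_1}\cdots\psi_{z_k}v,\qquad k\ge0,\quad z_1,\dots,z_k\le z_* .
\]
Those with $k$ even span the original space $s=1$. By (\ref{disp}), such a vector is an eigenvector of $Y/y_0$ and of $X^2/x_0^2$, with eigenvalues
\[
\beta=\prod_{i=1}^kz_i,\qquad\alpha^2=\beta\prod_{i=1}^k\varphi(z_i).
\]
The case $k=0$ corresponds to constant $f$. So the pair $(\alpha^2,\beta)$ in the lemma has this form with $k\ge2$.

The operator $X^2$ has nonnegative spectrum, because $DX$ is symmetric. Apply this to the vectors $\psi_{z_i}\cdots\psi_{z_k}v$, $i=1,\dots,k$. It follows that either $\alpha=0$, in which case we are done, or $\varphi(z_i)>0$ for all $i$, that is, $\rho<z_i\le z_*$. On this interval
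\[
\frac{\varphi'(z)}{\varphi(z)}=\frac{2\rho(z+1/z)-1-3\rho^2}{(z-\rho)(1-\rho z)}.
\]
The numerator is decreasing in $z$. By (\ref{par}), its value at $z_*$ is $(3\theta^2-1)^2/(1+3\theta^2)\ge0$. So $\varphi$ is increasing on $(\rho,z_*]$. Again by (\ref{par}),
\[
\varphi(z_*)=\frac{(1-\theta^2)^2\,e^{6J}}{4\theta}=\sqrt\lambda<1 .
\]
Hence $\alpha^2/\beta\le\lambda^{k/2}\le\lambda$. \cvd

\section{Lower bounds for local dynamics}

In this section we prove Theorem \ref{lower}. Let $r=\lceil A\log L\rceil$, with $A=A(K)$ large. Let $B\subset V$ be a rhombus of side $r$ in the triangular lattice of one colour. Denote by $\chi_B(\s)$ the indicator that a minus path in $B$ joins its left side to its right side. On the triangular lattice this fails if and only if a plus path joins the other two sides. So Lemma \ref{eq}(i) gives, uniformly in $B$,
\begin{equation}\label{cross}
\pi(\chi_B)=o(1),\qquad\pi^-(\chi_B)=1-o(1).
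\end{equation}

\subsection{Finite range automata}

Take $B$ at the centre of $V$ and $t\le cL/b$. The spins in $B$ at time $t$ are determined by the initial spins and by updates that commute with the spin flip. If we start from $\pi$, their law is that of $\pi$. If we start from $\pi^-$, their law is therefore that of $\pi^-$. Part (a) follows from (\ref{cross}). \cvd

\subsection{Reversible dynamics}

Let $\mu$ be $\pi$ or $\mu_2$, and let $\mu^-$ be its image under the spin flip. The two measures differ only in the boundary conditions, so $F_0=d\mu^-/d\mu\le e^{CL}$. We start the dynamics from $\mu^-$. By reversibility, the density $F_t$ at time $t$ also satisfies $F_t\le e^{CL}$.

Choose rhombi $B_1,\dots,B_M$ of the same colour, with $cL^2/r^2\le M\le L^2$, whose $r$-neighbourhoods are disjoint and contained in $V$. Let $G=\sum_i\chi_{B_i}$. When $\mu=\mu_2$ we regard $G$ as a function of the first configuration, whose law is $\pi$. By (\ref{cross}), at $t=T_{mix}$ and for $L$ large,
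\begin{equation}\label{move}
\mu(F_0G)-\mu(F_tG)\ge M/2 .
\end{equation}

Call $B_i$ {\em bad} if flipping a single spin can change $\chi_{B_i}$. In that case $B_i$ contains both a minus path and a plus path of diameter at least $cr$. They are separated in $B_i$ by a dual curve of edges with disagreeing endpoints. This curve is closed or has both ends on the boundary of $B_i$. One of the two regions into which it divides $B_i$ has diameter at most $C$ times that of the curve. So the curve also has diameter at least $cr$.

In the random-cluster coupling for $\pi$, the edges of this curve are closed. By (\ref{dual}), given all edges outside the $r$-neighbourhood of $B_i$, such a dual path exists with probability at most $Cr^2e^{-cr}\le L^{-3}$. The number $\mathcal N$ of bad rhombi therefore satisfies $\mu(\mathcal N\ge L)\le M^LL^{-3L}\le L^{-L}$. Hence, for all $t$,
\[
\mu(F_t\,\mathcal N)\le L+Me^{CL}L^{-L}\le2L .
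\]
Write $\nabla_yG$ for the change in $G$ when the spin $y$ is flipped. The rhombi are disjoint, so $\sum_y(\nabla_yG)^2\le Cr^2\mathcal N$.

Let $c_y\le1$ be the flip rates and $\cE(f,g)=\frac12\sum_y\mu(c_y\nabla_yf\,\nabla_yg)$ the Dirichlet form. We have $\frac{d}{dt}\mu(F_tG)=-\cE(F_t,G)$. Factor $\nabla_yF_t$ as the difference times the sum of the two square roots. The Cauchy--Schwarz inequality and reversibility give
\[
\cE(F_t,G)^2\le2\,\cE\big(\sqrt{F_t},\sqrt{F_t}\big)\ \mu\Big(F_t\sum_y(\nabla_yG)^2\Big)\le Cr^2L\ \cE\big(\sqrt{F_t},\sqrt{F_t}\big).
\]
On the other hand,
\[
4\int_0^\infty\cE\big(\sqrt{F_t},\sqrt{F_t}\big)\,dt\le\int_0^\infty\cE(F_t,\log F_t)\,dt\le\mathrm{Ent}(\mu^-|\mu)\le CL .
\]
Integrating in time, we get $|\mu(F_0G)-\mu(F_tG)|^2\le Ctr^2L^2$. Together with (\ref{move}), this gives
\[
T_{mix}\ge\frac{cM^2}{r^2L^2}\ge\frac{cL^2}{r^6},
\]
which is part (b). \cvd

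\end{document}
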